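\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{defi}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\fin}{f^{\mathrm{in}}}
\newcommand{\gin}{g^{\mathrm{in}}}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Sharp error estimates for the Vlasov--Poisson system under fast oscillating magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A magnetic field which oscillates rapidly in time exerts a confining force on a plasma. The corresponding averaged model was justified by Bostan, with an error estimate, for a homogeneous magnetic field, a prescribed smooth electric field and smooth data. We justify it for the three dimensional Vlasov--Poisson system, for general magnetic shapes and on any bounded time interval, assuming only that the initial distribution is bounded and decays exponentially. The error is at most of the order of the oscillation period in every Wasserstein distance of finite exponent. This order is optimal, and the estimate fails for the infinite exponent. The proof rests on a Lipschitz stability estimate, without logarithmic loss, for solutions with bounded charge density.
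\end{abstract}

\section{Introduction}

Fusion plasmas are usually confined by magnetic fields of large amplitude, and the resulting asymptotic models have been widely studied \cite{FS,GSR}. Bostan \cite{Bos} proposed to use a high frequency instead of a large amplitude. The magnetic field then derives from a vector potential $A(t/\eps,x)$, where $A(s,x)$ is $T$ periodic in $s$ and $\eps>0$ is small. By Faraday's law it induces an electric field of size $1/\eps$. In units where the particle mass and charge equal one, the distribution function $f^\eps(t,x,p)$ on $\R_+\times\R^3\times\R^3$ satisfies
\begin{equation}\label{Vla}
\partial_t f^\eps+p\cdot\nabla_x f^\eps+\Big(E^\eps-\frac1\eps\,\partial_sA(t/\eps,x)+p\wedge \mathrm{curl}_xA(t/\eps,x)\Big)\cdot\nabla_pf^\eps=0
\end{equation}
with $f^\eps(0)=\fin$ and
\begin{equation}\label{Poi}
E^\eps=F+\sigma K*(\rho^\eps-n_0),\qquad \rho^\eps=\int_{\R^3}f^\eps\dd p,\qquad K(x)=\frac{x}{4\pi|x|^3}.
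\end{equation}
Here $F(t,x)$ is an applied electric field, $n_0(x)$ is a fixed background and $\sigma\geq0$ is the coupling constant. The basic example is the homogeneous magnetic field
\begin{equation}\label{Hom}
A(s,x)=-\frac{\theta(s)}2\,{}^\perp x,\qquad {}^\perp x=(x_2,-x_1,0),\qquad \mathrm{curl}_xA=(0,0,\theta(s)).
\end{equation}

The convergence results of \cite{Bos} concern the linear problem $\sigma=0$. For the field \eqref{Hom}, Theorem 2.3 there gives an $O(\eps)$ error in $L^2$ when $\fin\in W^{2,\infty}$ has compact support, $F\in L^1_{\rm loc}(\R_+;W^{2,\infty})$ and $\partial_tF\in L^1_{\rm loc}(\R_+;L^\infty)$. For potentials $\theta(s)A(x)$ of general shape, two-scale convergence is stated, without a rate. Higher order averaging of smooth transport equations is developed in \cite{CCLM}, and numerical schemes for this regime in \cite{ABC}. Our subject is the self-consistent problem with rough data, for which we know of no earlier error estimate. Two difficulties arise.

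The first is to bound $\rho^\eps$ uniformly in $\eps$. Without magnetic field, global bounds go back to Pfaffelmoser \cite{Pfa} and Schaeffer \cite{Sch}; see also Pallard \cite{Pal}. External magnetic fields are treated in \cite{Kno,Reg,BGIJ}, but without the large induced electric field. We adapt the Pfaffelmoser--Schaeffer argument to canonical variables.

The second difficulty is more serious. A bounded density creates a field which is only log-Lipschitz, and the available stability estimates lose part of the rate. Loeper's method \cite{Loe} turns a discrepancy of size $\eps$ into $\eps^{\exp(-Ct)}$. By exploiting the different roles of position and momentum, Holding and Miot \cite{HM} and Iacobelli \cite{Iac} reduced this to $\eps\exp(C\sqrt{|\log\eps|})$ on bounded time intervals. The latter modulus was extended to other Wasserstein exponents in \cite{IJ} and to magnetized plasmas in \cite{BGIJ}. We show that the loss disappears if the initial discrepancy is measured with a slightly larger exponent than the final one. In the averaging problem this costs nothing, since the consistency error is $O(\eps)$ for every finite exponent.

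Besides the second order structure used in \cite{HM}, our proof borrows the maximal function estimate of Crippa and De Lellis \cite{CDL} and the iteration in a scale of spaces of Ovsyannikov \cite{Ovs}. A related phenomenon, for a prescribed vector field with exponentially integrable gradient, is the Sobolev regularity of the flow \cite{BN,ANS}.

Section \ref{Main} contains the statements. The uniform bounds are obtained in Section \ref{Unif} and the stability estimate in Section \ref{Stab}. We prove the error estimates in Section \ref{Asy} and discuss their optimality in Section \ref{Opt}. The last section deals with confinement for $\eps>0$.

\section{The model and main results}\label{Main}

We make the following hypotheses.
\begin{itemize}
\item[(H1)] $A$ is measurable, $T$ periodic in $s$, and $\sup_s\{|A(s,0)|+\|\partial_xA(s,\cdot)\|_{W^{1,\infty}}\}<\infty$.
\item[(H2)] $F\in L^1_{\rm loc}(\R_+;W^{1,\infty}(\R^3))$, $n_0\in L^1\cap L^\infty(\R^3)$ and $\sigma\geq0$.
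\item[(H3)] $\fin$ is a probability density on $\R^6$, and $\fin(z)\leq Me^{-\kappa|z|}$ for some $M,\kappa>0$.
\end{itemize}
The normalization of the mass is no restriction, since $\sigma$ and $n_0$ are arbitrary.

As in \cite{Bos}, we use the canonical momentum $q=p+A(t/\eps,x)$, and we write $z=(x,q)$. The maps $S_s(x,p)=(x,p+A(s,x))$ preserve the Lebesgue measure and are bi-Lipschitz, uniformly in $s$. Define $g^\eps$ and $\gin$ by $f^\eps(t)=g^\eps(t)\circ S_{t/\eps}$ and $\fin=\gin\circ S_0$. Then $\gin$ satisfies (H3), with other constants. Since $\partial_xA\,p+p\wedge\mathrm{curl}_xA={}^t\partial_xA\,p$, the problem \eqref{Vla}, \eqref{Poi} takes the form
\begin{equation}\label{Gen}
\partial_tg+b(t,z)\cdot\nabla_zg+E\cdot\nabla_qg=0,\qquad E=F+\sigma K*(\rho-n_0),\qquad \rho=\int_{\R^3} g\dd q,
\end{equation}
with $g(0)=\gin$ and $b(t,z)=\mathbf b(t/\eps,z)$, where
\[
\mathbf b(s,z)=\big(q-A(s,x),\ {}^t\partial_xA(s,x)\,(q-A(s,x))\big).
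\]
This formulation does not involve $\partial_sA$, and we take it as the meaning of \eqref{Vla}.

Let $\ave\cdot$ denote the mean over one period in $s$. The \emph{limit model} is \eqref{Gen} with the same initial condition and with
\[
b=\ave{\mathbf b}=\Big(q-\ave A,\ {}^t\partial_x\ave A\,q-\frac12\nabla_x\ave{|A|^2}\Big).
\]
For potentials $\theta(s)A(x)$ this is the field found in \cite{Bos}. We denote the solution by $(g^0,E^0)$ and put $f^0(t,s)=g^0(t)\circ S_s$.

To treat both problems together, we call a field $b(t,z)=(q-a(t,x),c(t,z))$ \emph{admissible} if it is measurable, divergence free, and satisfies for some $\Lambda$
\begin{equation}\label{Adm}
\begin{gathered}
|b(t,z)|\leq\Lambda(1+|z|),\qquad |a(t,x)-a(t,x')|\leq\Lambda|x-x'|,\\
|c(t,z)-c(t,z')|\leq\Lambda|q-q'|+\Lambda(1+|z|+|z'|)\,|x-x'|.
\end{gathered}
\end{equation}
By (H1), $\mathbf b(t/\eps,z)$ and $\ave{\mathbf b}$ are admissible, with $\Lambda$ independent of $\eps$.

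If $\rho\in L^\infty_{\rm loc}(\R_+;L^1\cap L^\infty)$, then $K*(\rho-n_0)$ is bounded and log-Lipschitz in $x$, locally uniformly in time. The characteristic system
\[
\dot Z=b(t,Z)+(0,E(t,X)),\qquad Z=(X,Q),\qquad Z(t_0;t_0,z)=z
\]
therefore defines a unique flow $Z(t;t_0,\cdot)$ of measure preserving, locally H\"older homeomorphisms.

\begin{defi}
A solution of \eqref{Gen} is a family of probability densities $g(t)$ such that $\rho\in L^\infty_{\rm loc}(\R_+;L^\infty)$ and $g(t)=g(0)\circ Z(0;t,\cdot)$.
\end{defi}

By the uniqueness theorem of \cite{DL} for linear transport equations, every bounded weak solution with such a density is of this form. We write $W_\alpha$ for the Wasserstein distance, that is, the infimum of $\|z_1-z_2\|_{L^\alpha}$ over pairs of random variables with the two given laws. We measure the regularity of the data by
\[
\omega_\beta(h)=\sup_{|y|\leq h}\|\fin(\cdot+y)-\fin\|_{L^\beta(\R^6)}.
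\]
Our main result is the following.

\begin{thm}\label{ThMain}
Assume (H1)--(H3). The problem \eqref{Vla}, \eqref{Poi} and the limit model have unique global solutions. For any $I>0$ the estimates below hold with constants independent of $t\in[0,I]$ and $\eps>0$.

i) For any $1\leq\alpha<\infty$ and $1<r<\infty$,
\begin{equation}\label{EstW}
W_\alpha\big(f^\eps(t),f^0(t,t/\eps)\big)+\|E^\eps(t)-E^0(t)\|_{L^r(\R^3)}\leq C\eps.
\end{equation}

ii) For any $1\leq\alpha<\beta\leq\infty$ and $R<\infty$,
\begin{equation}\label{EstS}
\|f^\eps(t)-f^0(t,t/\eps)\|_{L^\alpha(|(x,p)|\leq R)}\leq C\omega_\beta(\eps).
\end{equation}
If $\fin$ has compact support, one may take $R=\infty$. In all cases the difference tends to zero in $L^\alpha(\R^6)$ as $\eps\searrow0$, uniformly on $[0,I]$.

iii) Let $\fin$ have compact support. Assume either that $\sigma=0$, or that $\fin$ is Lipschitz and $n_0\in C^{0,\gamma}(\R^3)$ for some $\gamma>0$. Then \eqref{EstW} holds with $\alpha=r=\infty$, and \eqref{EstS} holds with $R=\infty$ and $\beta=\alpha\in[1,\infty]$.
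\end{thm}

Thus the rate in i) requires no regularity of $\fin$. For compactly supported data, the $O(\eps)$ estimate in $L^2$ holds for the nonlinear system as soon as $\fin\in W^{1,\beta}$ for some $\beta>2$. For the indicator function of a bounded set of finite perimeter (a water bag), the $L^1$ error is $O(\eps^\gamma)$ for all $\gamma<1$. When $\sigma=0$, part iii) extends \cite[Theorem 2.3]{Bos} to general magnetic shapes, with $\fin\in H^1$, one space derivative of $F$ and no time derivative.

Neither the order nor the range of $\alpha$ in \eqref{EstW} can be improved.

\begin{thm}\label{ThOpt}
i) Assume (H1)--(H3), with $A$ given by \eqref{Hom} and $\theta^2$ not almost everywhere constant. Then for any $0\leq I_1<I_2$,
\[
\liminf_{\eps\searrow0}\ \frac1\eps\sup_{t\in[I_1,I_2]}W_1\big(f^\eps(t),f^0(t,t/\eps)\big)>0.
\]
ii) There are data satisfying (H1)--(H3), with $\fin\in C_c^\infty$, such that for any $I>0$,
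\[
\lim_{\eps\searrow0}\ \frac1\eps\sup_{t\in[0,I]}W_\infty\big(f^\eps(t),f^0(t,t/\eps)\big)=+\infty.
\]
\end{thm}

The stability estimate behind Theorem \ref{ThMain} seems to be new even for the classical Vlasov--Poisson system, which corresponds to $b=(q,0)$.

\begin{thm}\label{ThStab}
Assume (H2). Let $g_1,g_2$ solve \eqref{Gen} for the same admissible field, with initial data satisfying (H3). Then for $1\leq\alpha<\beta<\infty$ and $t\in[0,I]$,
\[
W_\alpha(g_1(t),g_2(t))\leq C\,W_\beta(g_1(0),g_2(0)),
\]
where $C$ depends only on $\alpha,\beta,I,\Lambda,\sigma,F,n_0,M,\kappa$. If $b$ is $\Lambda$-Lipschitz in $z$, then (H3) can be dropped, and $M,\kappa$ are replaced by a bound for $\rho_1,\rho_2$ in $L^\infty([0,I]\times\R^3)$.
\end{thm}

Confinement is proved in \cite{Bos} for the limit model. As a complement, we show that the oscillating self-consistent system is itself confined, in quadratic mean, over times of order $1/\eps$.

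\begin{thm}\label{ThConf}
Assume (H1)--(H3), with $A$ given by \eqref{Hom}, $\ave{\theta^2}>0$, $F=0$ and $n_0=0$. There are $\eps_1,C_1>0$ depending only on $\theta$, and $C$ depending only on $\theta,\sigma,\fin$, such that
\[
\int_{\R^6}(|{}^\perp x|^2+|p|^2)f^\eps(t)\dd p\dd x\leq Ce^{C_1\eps t},\qquad t\geq0,\quad 0<\eps\leq\eps_1.
\]
\end{thm}

We do not know whether the last bound can be made uniform in time. We also leave open whether \eqref{EstS} holds with $\beta=\alpha<\infty$ outside the cases of part iii).

\section{Uniform estimates}\label{Unif}

In this section the constants depend only on $I,\Lambda,\sigma,F,n_0,M,\kappa$. No time derivative of $b$ enters them, which is why they are uniform in $\eps$.

\begin{pro}\label{PUnif}
Assume (H2), let $b$ be admissible and let $\gin$ satisfy (H3). Then \eqref{Gen} has a solution on $[0,I]$ with $g(0)=\gin$ such that, for $t,t_0\in[0,I]$,
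\begin{equation}\label{Dec}
1+|Z(t;t_0,z)|\leq C(1+|z|),\qquad g(t,z)\leq Ce^{-|z|/C}.
\end{equation}
In particular $\|\rho(t)\|_{L^\infty}\leq C$.
\end{pro}

\begin{proof}
We first replace $K$ by $K_\eta=-\nabla G_\eta$, where $G_\eta(x)=\frac1{4\pi}(|x|^2+\eta^2)^{-1/2}$ and $\eta>0$. Notice that
\[
|K_\eta|\leq|K|,\qquad |x|\,|K_\eta(x)|\leq G_\eta(x),\qquad K_\eta=K*\chi_\eta,
\]
where $\chi_\eta=-\Delta G_\eta$ is a probability density. The regularized problem has a solution by the Schauder--Tychonoff theorem. Indeed, consider the fields on $[0,I]\times\R^3$ whose supremum and Lipschitz constant in $(t,x)$ are below suitable bounds depending on $\eta$. They form a convex set, compact for locally uniform convergence. Transporting $\gin$ with such a field in place of $E_\rho:=\sigma K_\eta*\rho$, and then computing $E_\rho$, maps this set continuously into itself. We now estimate the solution uniformly in $\eta$.

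\medskip\noindent\emph{Step 1: energy.} Let $U=\frac\sigma2\iint G_\eta(x-x')\rho(x)\rho(x')\dd x\dd x'$. Then $\dot U=-\int(q-a)\cdot E_\rho\,g\dd z$, so that
\[
\frac{\mathrm d}{\mathrm dt}\Big\{\int\frac{1+|z|^2}2\,g\dd z+U\Big\}=\int\big(z\cdot b+q\cdot(F-\sigma K_\eta*n_0)\big)g\dd z+\int a\cdot E_\rho\,\rho\dd x.
\]
Since $K_\eta$ is odd,
\begin{equation}\label{Sym}
\int a\cdot E_\rho\,\rho\dd x=\frac\sigma2\iint(a(t,x)-a(t,x'))\cdot K_\eta(x-x')\rho(x)\rho(x')\dd x\dd x'\leq\Lambda U.
\end{equation}
Gronwall's lemma gives $\int|z|^2g\dd z\leq C$. As $g\leq M$, the usual interpolation $\rho\leq C(\int|q|^2g\dd q)^{3/5}$ yields $\|\rho\|_{L^{5/3}}\leq C$. Splitting the convolution at distance $R^{-5/3}$ and using H\"older's inequality, we obtain for any $R>0$
\begin{equation}\label{Int}
0\leq\tilde\rho\leq\min\{\rho,CR^3\}\quad\Longrightarrow\quad\big\||x|^{-2}*\tilde\rho\big\|_{L^\infty}\leq CR^{4/3}.
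\end{equation}

\noindent\emph{Step 2: tails.} Put $w=|x|^{-2}*\rho$, so that $|E_\rho|\leq Cw$, and
\[
N(t)=\sup_z\int_0^tw(\tau,X(\tau;0,z))\dd\tau.
\]
This quantity is finite: for fixed $\eta$ the field $E_\rho$ is bounded, hence $g$ decays exponentially and $\rho$ is bounded. Fix $t\leq I$. By Gronwall's lemma there is $C_0\geq1$ such that every characteristic satisfies
\begin{equation}\label{Gro}
|Z(\tau)|\leq C_0\big(|Z(\tau')|+1+N(t)\big),\qquad\tau,\tau'\in[0,t].
\end{equation}
Set $P=P_0+2C_0(1+N(t))$, where the large constant $P_0$ will be chosen in Step 3. Until then the constants do not depend on $P_0$. By \eqref{Gro},
\begin{equation}\label{Tail}
g(\tau,z)\leq Me^{-\kappa|z|/(2C_0)}\qquad\text{for }|z|\geq P,\ \tau\leq t.
\end{equation}
Hence $\rho\leq CP^3$ on $[0,t]$, and $w\leq CP^{4/3}$ by \eqref{Int}.

\medskip\noindent\emph{Step 3: short intervals.} Let $Z^*$ be a characteristic and let $J\subset[0,t]$ be a closed interval of length at most $1/P$. Write $Z=Z(\tau;0,z)$ and $\xi=X-X^*$. We claim that
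\begin{equation}\label{Short}
\int_Jw(\tau,X^*(\tau))\dd\tau=\int_J\int_{\R^6}\frac{\gin(z)}{|\xi(\tau,z)|^2}\dd z\dd\tau\leq C.
\end{equation}
Take $R=P^{2/3}$ and $d=P^{-2}$. Following \cite{Sch}, we split the set of pairs $(\tau,z)$.
\begin{itemize}
\item The pairs with $|Z|>P$ or $|\xi|>1$ contribute at most $C/P$, by \eqref{Tail} and the conservation of mass.
\item Those with $|Q|\leq R$ or $|Q-Q^*|\leq R$ contribute at most $CR^{4/3}/P\leq C$, by \eqref{Int}.
\item Those with $|\xi|\leq d$ contribute at most $CP^3d/P=C$, since $\rho\leq CP^3$.
\end{itemize}
Let $(\tau_0,z)$ be one of the remaining pairs, and put $u=(Q-Q^*)(\tau_0)$, so that $|u|>R$. We have $|Z(\tau_0)|\leq P$ and $|Z^*(\tau_0)|\leq P+1+|u|$. By \eqref{Gro}, $|Z|\leq CP$ and $|Z^*|\leq C(P+|u|)$ on $J$. Integrating the characteristic system, we find on $J$
\[
|Q-Q(\tau_0)|\leq CP^{1/3},\qquad |Q^*-Q^*(\tau_0)|\leq CP^{1/3}+C\frac{|u|}P,\qquad|\xi|\leq C+C\frac{|u|}P.
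\]
Now $\dot\xi=Q-Q^*-(a(\tau,X)-a(\tau,X^*))$. If $P_0$ is large enough, it follows that
\[
|\dot\xi-u|\leq CP^{1/3}+C\frac{|u|}P\leq\frac{|u|}2\qquad\text{and}\qquad|Q|\geq\frac R2\qquad\text{on }J.
\]
In particular $\xi\cdot u/|u|$ increases with speed at least $R/2$, and
\[
\int_J\frac{\mathbf 1_{|\xi|>d}}{|\xi|^2}\dd\tau\leq\frac2R\int_\R\frac{2\dd y}{d^2+y^2}=\frac{4\pi}{Rd}.
\]
All these points $z$ satisfy $|Q|\geq R/2$ at the time $\min J$, so their total mass is at most $C/R^2$ by Step 1. The remaining pairs thus contribute at most $C/(R^3d)=C$, and \eqref{Short} is proved.

\medskip\noindent\emph{Step 4: conclusion.} For $t_1<t$, cover $[t_1,t]$ by at most $1+P(t-t_1)$ intervals as in Step 3. This gives
\[
N(t)\leq N(t_1)+C+C(t-t_1)N(t).
\]
Hence $N(t)\leq2N(t_1)+2C$ whenever $t-t_1\leq1/(2C)$. After finitely many steps $N(I)$ is bounded independently of $\eta$, and \eqref{Dec} follows from \eqref{Gro}.

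The fields $K*\chi_\eta*(\rho-n_0)$ are now bounded and log-Lipschitz uniformly in $\eta$. The flows are therefore equicontinuous on compact sets, and along a sequence $\eta\to0$ they converge locally uniformly to a measure preserving flow. For each $t$ the densities converge narrowly and stay bounded in $L^1\cap L^\infty$, so the fields converge locally uniformly in $x$. We can then pass to the limit in the characteristic system and in \eqref{Dec}.
\end{proof}

\section{Stability of the characteristic flow}\label{Stab}

Let $\cM$ be the Hardy--Littlewood maximal operator on $\R^3$. We use two classical facts. First, a continuous function $v\in W^{1,1}_{\rm loc}$ satisfies
\begin{equation}\label{Max}
|v(x)-v(y)|\leq C|x-y|\,\big(\cM|\nabla v|(x)+\cM|\nabla v|(y)\big),
\end{equation}
see for instance \cite{CDL}. Second, the maximal and Calder\'on--Zygmund theorems \cite{Ste} give
\begin{equation}\label{CZ}
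\big\|\cM|\nabla(K*h)|\big\|_{L^r}\leq C_r\|h\|_{L^r},\qquad1<r<\infty,
\end{equation}
where $C_r$ is locally bounded on $(1,\infty)$ and $C_r\leq Cr$ for $r\geq2$.

Below, $(\Omega,\mu)$ is a probability space and $\|\cdot\|_r$ is the norm of $L^r(\mu)$. The next estimate is known \cite{Loe,IJ}; we include a short proof.

\begin{lemma}\label{LField}
If the laws of $X_1,X_2:\Omega\to\R^3$ have densities $\rho_1,\rho_2\leq\bar\rho$, then
\[
\|K*(\rho_1-\rho_2)\|_{L^r(\R^3)}\leq C(r,\bar\rho)\,\|X_1-X_2\|_r,
\]
with a constant locally bounded in $r\in(1,\infty)$.
\end{lemma}

\begin{proof}
For $\varphi\in C_c^\infty(\R^3;\R^3)$ put $v=\sum_jK_j*\varphi_j$. Then
\[
\int\varphi\cdot K*(\rho_1-\rho_2)\dd x=-\int_\Omega(v(X_1)-v(X_2))\dd\mu.
\]
By \eqref{Max} and \eqref{CZ}, this is at most $CC_{r'}\bar\rho^{1/r'}\|\varphi\|_{L^{r'}}\|X_1-X_2\|_r$, where $r'$ is the conjugate exponent.
\end{proof}

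The following lemma takes the place of Osgood's lemma.

\begin{lemma}\label{LScale}
Let $u(t,r)\geq0$ be bounded on $[0,I]\times[\gamma,\beta]$ and measurable in $t$, where $\gamma<\beta$. Assume that
\[
u(t,r_1)\leq D+\frac{L}{r_2-r_1}\int_0^t(t-\tau)\,u(\tau,r_2)\dd\tau\qquad\text{whenever }\gamma\leq r_1<r_2\leq\beta.
\]
Then
\[
u(t,\gamma)\leq D\sum_{k\geq0}\frac1{\sqrt{k!}}\Big(\frac{3Lt^2}{\beta-\gamma}\Big)^k.
\]
\end{lemma}

\begin{proof}
Define $\gamma_0=\gamma$ and $\gamma_k=\gamma_{k-1}+(\beta-\gamma)/(3k^{3/2})$. Since $\sum_{k\geq1}k^{-3/2}<3$, all these exponents are smaller than $\beta$. Apply the hypothesis successively to $(\gamma_0,\gamma_1),\dots,(\gamma_{n-1},\gamma_n)$. With $y=3Lt^2/(\beta-\gamma)$ we get
\[
u(t,\gamma)\leq D\sum_{k=0}^{n-1}\frac{(k!)^{3/2}}{(2k)!}\,y^k+\frac{(n!)^{3/2}}{(2n)!}\,y^n\sup u.
\]
It remains to use $(2k)!\geq(k!)^2$ and to let $n\to\infty$.
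\end{proof}

Each step loses one factor $1/(r_2-r_1)$ and gains two integrations in time. This is what allows a summable sequence of losses in the exponent, on a time interval of any length.

\begin{pro}\label{PStab}
Assume (H2). Let $(g_i,E_i)$, $i=1,2$, solve \eqref{Gen} with admissible fields $b_i$, and suppose that $\rho_i\leq\bar\rho$ on $[0,I]$. Let $t_0\in[0,I]$, and let $z_1,z_2:\Omega\to\R^6$ have laws whose densities satisfy (H3). Denote by $Z_i(t)=Z_i(t;t_0,z_i)$ the corresponding characteristics, and set
\[
\cD=|z_1-z_2|+\sup_{t\in[0,I]}\Big|\int_{t_0}^t(b_1-b_2)(\tau,Z_2(\tau))\dd\tau\Big|.
\]
Then for $1<\alpha<\beta<\infty$,
\begin{equation}\label{StabA}
\Big\|\sup_{[0,I]}|Z_1-Z_2|\Big\|_\alpha\leq C\|\cD\|_\beta+C\sup_{[0,I]}\|E_1-E_2\|_{L^\beta(\R^3)}.
\end{equation}
If moreover $t_0=0$ and $z_i$ has law $g_i(0)$, then
\begin{equation}\label{StabB}
\Big\|\sup_{[0,I]}|Z_1-Z_2|\Big\|_\alpha+\sup_{[0,I]}\|E_1-E_2\|_{L^\alpha(\R^3)}\leq C\|\cD\|_\beta.
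\end{equation}
The constants depend only on $\alpha,\beta,I,\Lambda,\sigma,F,n_0,\bar\rho,M,\kappa$.
\end{pro}

\begin{proof}
We write the proof for $t_0=0$. For general $t_0$ the same argument applies on each side of $t_0$.

Since $\rho_i\leq\bar\rho$, both flows satisfy the first bound in \eqref{Dec}. As they preserve the Lebesgue measure, the law of $Z_i(t)$ has a density at most $Ce^{-|z|/C}$. In particular the law of $X_i(t)$ has a bounded density, and $\|Z_i(t)\|_\nu\leq C\nu$ for all $\nu\geq1$. Put
\[
\Phi=\cM|\nabla(K*(\rho_2-n_0))|,\qquad m(t)=|Z_1|+|Z_2|+\Phi(t,X_1)+\Phi(t,X_2).
\]
The function $\rho_2-n_0$ is bounded in $L^1\cap L^\infty$, so \eqref{CZ} gives
\begin{equation}\label{Exp}
\|m(t)\|_\nu\leq C\nu,\qquad 1\leq\nu<\infty.
\end{equation}

Let $\xi=|X_1-X_2|$ and $\zeta=|Z_1-Z_2|$. We decompose
\begin{equation}\label{Split}
\begin{aligned}
\dot Z_1-\dot Z_2={}&(b_1-b_2)(t,Z_2)+\big[b_1(t,Z_1)-b_1(t,Z_2)\big]\\
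&+\big(0,\ E_2(t,X_1)-E_2(t,X_2)+(E_1-E_2)(t,X_1)\big).
\end{aligned}
\end{equation}
Set $h=m\xi+|(E_1-E_2)(t,X_1)|$. By \eqref{Adm} and \eqref{Max} we have, almost everywhere on $\Omega$,
\[
\zeta(t)\leq\cD+C\int_0^t\big\{(1+\|\partial_xF(\tau)\|_{L^\infty})\,\zeta+h\big\}\dd\tau,\qquad\xi(t)\leq\cD+C\int_0^t\zeta\dd\tau.
\]
Apply Gronwall's lemma to the first inequality and insert the result in the second:
\begin{equation}\label{Two}
\zeta(t)\leq C\cD+C\int_0^th(\tau)\dd\tau,\qquad\xi(t)\leq C\cD+C\int_0^t(t-\tau)h(\tau)\dd\tau.
\end{equation}
For $\alpha\leq r_1<r_2\leq\beta$, H\"older's inequality and \eqref{Exp} with $\nu=r_1r_2/(r_2-r_1)$ yield
\begin{equation}\label{Loss}
\|m\xi\|_{r_1}\leq\frac{C}{r_2-r_1}\|\xi\|_{r_2}.
\end{equation}

To prove \eqref{StabA}, call $D$ its right hand side without the constants. Since the law of $X_1$ has a bounded density, $\|(E_1-E_2)(t,X_1)\|_{\beta}\leq CD$. Therefore
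\begin{equation}\label{hEst}
\|h\|_{r_1}\leq CD+\frac C{r_2-r_1}\|\xi\|_{r_2}.
\end{equation}
By the second inequality in \eqref{Two}, Lemma \ref{LScale} applies to the bounded function $u(t,r)=\|\xi(t)\|_r$ with $\gamma=(\alpha+\beta)/2$. It gives $\|\xi(t)\|_\gamma\leq CD$. Then \eqref{hEst} with $(r_1,r_2)=(\alpha,\gamma)$ shows that $\|h(t)\|_\alpha\leq CD$, and the first inequality in \eqref{Two} proves \eqref{StabA}.

In the situation of \eqref{StabB}, the law of $X_i(t)$ is $\rho_i(t)$. By Lemma \ref{LField},
\[
\|(E_1-E_2)(t,X_1)\|_{r_1}\leq C\|(E_1-E_2)(t)\|_{L^{r_1}(\R^3)}\leq C\|\xi\|_{r_1}\leq C\|\xi\|_{r_2}.
\]
Hence \eqref{hEst} holds with $D=\|\cD\|_\beta$, and we conclude as before. The bound on $E_1-E_2$ follows from Lemma \ref{LField}.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{ThStab})]
Increasing $\alpha$ slightly if necessary, we may assume that $\alpha>1$. We apply \eqref{StabB} with $b_1=b_2$, so that $\cD=|z_1-z_2|$, and take the infimum over the couplings of the initial data.

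If $b$ is Lipschitz, the terms $|Z_1|+|Z_2|$ can be omitted from $m$, and \eqref{Exp} then uses only $\rho_i\leq\bar\rho$. Moreover $\zeta\leq C(1+\cD)$ by Gronwall's lemma, because the Coulomb fields are bounded. So $u$ is bounded whenever $\|\cD\|_\beta<\infty$, and (H3) is not needed.
\end{proof}

\section{Asymptotic behaviour}\label{Asy}

By Theorem \ref{ThStab}, the solution given by Proposition \ref{PUnif} is unique on each interval $[0,I]$, and hence extends to all times. Thus $g^\eps$ and $g^0$ are well defined. They satisfy \eqref{Dec} uniformly in $\eps$, together with their flows $Z^\eps$ and $Z^0$. We estimate the consistency error as in the classical averaging method \cite{BM}.

\begin{lemma}\label{LCons}
Let $\tilde{\mathbf b}=\mathbf b-\ave{\mathbf b}$. For $t,t_0\in[0,I]$ and $z\in\R^6$,
\[
\Big|\int_{t_0}^t\tilde{\mathbf b}\big(\tau/\eps,Z^0(\tau;t_0,z)\big)\dd\tau\Big|\leq C\eps(1+|z|)^2.
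\]
\end{lemma}

\begin{proof}
The curve $Z^0$ stays in a ball of radius $C(1+|z|)$, and its length is at most $C(1+|z|)$. On this ball, the supremum and the Lipschitz constant of $\tilde{\mathbf b}(s,\cdot)$ are at most $C(1+|z|)$. Cut the domain of integration into intervals $J$ of length $\eps T$ and one shorter remainder. The remainder contributes at most $C\eps(1+|z|)$. On each $J$ the integral vanishes if $Z^0$ is frozen at one of its values, so $J$ contributes at most $C\eps(1+|z|)\int_J|\dot Z^0|\dd\tau$. Summing over $J$ gives the result.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{ThMain})]
i) Apply \eqref{StabB} to $g_1=g^\eps$ and $g_2=g^0$, with $\mu=\gin\dd z$ and $z_1=z_2=z$. By Lemma \ref{LCons} and (H3), $\|\cD\|_\beta\leq C\eps$ for every $\beta<\infty$. This bounds $W_\alpha(g^\eps(t),g^0(t))$ and $\|E^\eps(t)-E^0(t)\|_{L^\alpha}$ by $C\eps$ for all $1<\alpha<\infty$. Since $W_1\leq W_2$ and the maps $S_s^{-1}$ are uniformly Lipschitz, \eqref{EstW} follows.

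\medskip\noindent ii) Fix $t\in[0,I]$. We have $f^\eps(t)=\fin\circ Y_1$ and $f^0(t,t/\eps)=\fin\circ Y_2$, where
\[
Y_1=S_0^{-1}\circ Z^\eps(0;t,\cdot)\circ S_{t/\eps},\qquad Y_2=S_0^{-1}\circ Z^0(0;t,\cdot)\circ S_{t/\eps}
\]
preserve the Lebesgue measure. Let $B_R$ be the ball of radius $R$ in $\R^6$. Apply \eqref{StabA} with $t_0=t$, $z_1=z_2=z$, and $\mu$ the uniform probability on a ball containing all the sets $S_s(B_R)$. By Lemma \ref{LCons} and part i),
\begin{equation}\label{Back}
\|Y_1-Y_2\|_{L^\nu(B_R)}\leq C_\nu\,\eps\qquad\text{for every }\nu<\infty.
\end{equation}
Let $O_h(y)$ be the mean of $|\fin(y')-\fin(y)|$ over the ball $|y'-y|\leq h$. Then $\|O_h\|_{L^\beta}\leq\omega_\beta(h)$. Averaging the triangle inequality over $|y'-y_1|\leq h$ gives
\[
|\fin(y_1)-\fin(y_2)|\leq O_h(y_1)+2^6O_{2h}(y_2)\qquad\text{if }|y_1-y_2|\leq h.
\]
Split $B_R$ into $\Sigma_0=\{|Y_1-Y_2|\leq\eps\}$ and $\Sigma_k=\{2^{k-1}\eps<|Y_1-Y_2|\leq2^k\eps\}$, $k\geq1$. Since $Y_1,Y_2$ preserve the measure and $\omega_\beta(2^k\eps)\leq2^k\omega_\beta(\eps)$,
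\begin{equation}\label{Dya}
\|\fin\circ Y_1-\fin\circ Y_2\|_{L^\beta(\Sigma_k)}\leq C\,2^k\omega_\beta(\eps).
\end{equation}
By \eqref{Back}, $|\Sigma_k|\leq C_\nu2^{-k\nu}$. Choose $\nu$ such that $\nu(1/\alpha-1/\beta)\geq2$. H\"older's inequality then bounds the $L^\alpha(\Sigma_k)$ norm by $C2^{-k}\omega_\beta(\eps)$, and we obtain \eqref{EstS} by summing over $k$.

If $\fin$ has compact support, all the supports lie in a fixed ball by \eqref{Dec}. In general, convergence in $L^\alpha(\R^6)$ follows from the uniform decay \eqref{Dec}, because $\omega_\beta(\eps)\to0$ for $\beta<\infty$.

\medskip\noindent iii) We claim that $E^0\in L^1([0,I];W^{1,\infty})$ and that
\begin{equation}\label{Einf}
\|E^\eps(t)-E^0(t)\|_{L^\infty}\leq C\eps.
\end{equation}
This is clear if $\sigma=0$. If $\fin$ is Lipschitz with compact support, part ii) with $\alpha=4$ and $\beta=\infty$ gives $\|\rho^\eps-\rho^0\|_{L^1\cap L^4}\leq C\eps$. Since $K\in L^{4/3}+L^\infty$, we get \eqref{Einf}, and this uses no regularity of $n_0$. Moreover $\rho^0$ is H\"older continuous in $x$, uniformly on $[0,I]$, because the flow is. When $n_0$ is H\"older continuous too, $K*(\rho^0-n_0)$ is Lipschitz by the Schauder estimates. The claim is proved.

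Now \eqref{Split}, Lemma \ref{LCons} and the ordinary Gronwall lemma give $|Z^\eps(t;t_0,z)-Z^0(t;t_0,z)|\leq C\eps$ for $t,t_0\in[0,I]$ and $z$ in a bounded set. This proves the estimate in $W_\infty$. It also shows that $\Sigma_k$ is empty for $k$ larger than a fixed integer, so \eqref{Dya} yields \eqref{EstS} with $\beta=\alpha$.
\end{proof}

\section{Optimality of the error estimates}\label{Opt}

As the maps $S_s$ are uniformly bi-Lipschitz, it is enough to prove Theorem \ref{ThOpt} for $g^\eps$ and $g^0$. We write $\bar x=(x_1,x_2,0)$. For the homogeneous field \eqref{Hom},
\begin{equation}\label{bHom}
\mathbf b(s,z)=\Big(q+\frac{\theta(s)}2\,{}^\perp x,\ \frac{\theta(s)}2\,{}^\perp q-k(s)\,\bar x\Big),\qquad k=\frac{\theta^2}4.
\end{equation}
We also introduce the periodic function $k_1(s)=\int_0^s(k-\ave k)\dd s'$.

\begin{proof}[Proof (of Theorem \ref{ThOpt})]
i) Fix $t_0\in(I_1,I_2)$, and $s\in(0,T)$ with $k_1(s)\neq0$. Let $\Gamma(z)=\int_0^s\tilde{\mathbf b}(s',z)\dd s'$. By \eqref{bHom}, $\Gamma\cdot\nabla_z(x\cdot q)=-k_1(s)|\bar x|^2$. Truncating $x\cdot q$ far from the origin and using \eqref{Dec}, we find $\varphi\in C_c^\infty(\R^6)$ such that
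\[
\ell:=\int\Gamma\cdot\nabla\varphi\;g^0(t_0)\dd z\neq0.
\]
Put $\delta(t)=\int\varphi\,(g^\eps-g^0)(t)\dd z$. The weak formulation of \eqref{Gen} gives
\begin{align*}
\dot\delta={}&\int\tilde{\mathbf b}(t/\eps,z)\cdot\nabla\varphi\;g^0\dd z+\int\big(\mathbf b(t/\eps,z)\cdot\nabla\varphi+F\cdot\nabla_q\varphi\big)(g^\eps-g^0)\dd z\\
&+\int\nabla_q\varphi\cdot\big\{(E^\eps-F)(g^\eps-g^0)+(E^\eps-E^0)g^0\big\}\dd z.
\end{align*}
Choose $t_\eps\in\eps T\mathbb N$ with $t_\eps\to t_0$, and integrate over $[t_\eps,t_\eps+\eps s]$. The first term gives $\eps\ell+o(\eps)$, since $g^0\in C(\R_+;L^1)$. The second is bounded at each time by $C\eps(1+\|F(t)\|_{W^{1,\infty}})$, by the estimate in $W_1$. The third tends to zero uniformly in time, by Theorem \ref{ThMain} i) and ii). Therefore $\delta(t_\eps+\eps s)-\delta(t_\eps)=\eps\ell+o(\eps)$. Since $|\delta|\leq\|\nabla\varphi\|_{L^\infty}W_1(g^\eps,g^0)$, the statement follows.

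\medskip\noindent ii) We take $\sigma=1$, $T=2\pi$ and
\[
A(s,x)=-\sin s\;(0,0,1)-\frac{\theta(s)}2\,{}^\perp x,
\]
with any smooth periodic $\theta$. Let $H(x)=x_3^2-|\bar x|^2/2$ and $\psi=-\frac12\chi H\log|x|$, where $\chi$ is a smooth radial function, equal to one for $|x|\leq1$ and to zero for $|x|\geq2$. As $H$ is harmonic, $\Delta\psi$ is bounded. Put $n_0=-\Delta\psi+3n_1\mathbf 1_{|x|\leq2}$, with a constant $n_1$ large enough that $n_0\geq0$. In the unit ball, the field $E^*=-K*n_0$ equals $\nabla\psi-n_1x$, and so
\begin{equation}\label{Estar}
E_3^*(x)=x_3\Big(\log\frac1{|x|}-n_1-\frac{H(x)}{2|x|^2}\Big).
\end{equation}
Choose $r_0\in(0,1/2)$ such that $x_3E_3^*\geq0$ for $|x|\leq2r_0$. Let $\gin\in C_c^\infty$ be a probability density, invariant under simultaneous rotations of $x$ and $q$ about the third axis, with
\[
0\in\operatorname{supp}\gin\subset\{|z|\leq r_0,\ x_3\leq0,\ q_3\leq0\}.
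\]
Let $g^0$ be obtained by transporting $\gin$ along $\ave{\mathbf b}+(0,E^*)$. Its density $\rho^0$ is H\"older continuous with compact support, locally uniformly in time. Hence $F=-K*\rho^0$ satisfies (H2), and $g^0$ solves the limit model with $E^0=E^*$.

For some $t_*\in(0,I]$, the limit characteristics issued from $\operatorname{supp}\gin$ stay in $\{|x|<2r_0\}$ up to time $t_*$. They satisfy $\dot X_3=Q_3$ and $\dot Q_3=E_3^*$. At no boundary point of $\{x_3\leq0,q_3\leq0\}$ with $|x|<2r_0$ does this field point outwards, and its characteristics are unique. So they remain in that set, and
\begin{equation}\label{Wlow}
W_\infty(g^\eps(t),g^0(t))\geq y(t):=X_3^\eps(t;0,0),\qquad t\leq t_*,
\end{equation}
because $Z^\eps(t;0,0)$ belongs to the support of $g^\eps(t)$.

By uniqueness, $g^\eps$ inherits the rotational symmetry of the data, so $X^\eps(t;0,0)$ stays on the third axis. Thus $y=Y+\eps(1-\cos(t/\eps))$, where $Y(0)=\dot Y(0)=0$ and, by \eqref{Estar} and \eqref{Einf},
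\[
\ddot Y=y\Big(\log\frac1{|y|}-n_1-\frac12\Big)+O(\eps).
\]
If the statement were false, there would be $N\geq1$ and a sequence $\eps\to0$ along which $y\leq N\eps$ on $[0,t_*]$. Let $[0,t_\eps]$ be the largest subinterval of $[0,t_*]$ starting at $0$ on which $y\geq-\eps$, and put $\lambda^2=\log(1/\eps)$. On this interval $y\log(\eps/|y|)=O(\eps)$, with a constant depending on $N$. Hence
\[
\ddot Y-\lambda^2Y=\eps\lambda^2(1-\cos(t/\eps))+O(\eps).
\]
For small $\eps$ and $t\leq t_\eps$, Duhamel's formula gives
\[
\frac{y(t)}\eps\geq\frac{Y(t)}\eps\geq\Big(1-\frac C{\lambda^2}\Big)(\cosh\lambda t-1)-\lambda^2\,\frac{\cosh\lambda t-\cos(t/\eps)}{\lambda^2+\eps^{-2}}\geq\frac{\cosh\lambda t}2-1.
\]
In particular $y\geq-\eps/2$ on $[0,t_\eps]$, which forces $t_\eps=t_*$. But then $y(t_*)/\eps\to+\infty$, a contradiction.
\end{proof}

In this example the only rough datum is the background, which is discontinuous at the origin. By Theorem \ref{ThMain} iii), no such example exists with $\fin\in C_c^\infty$ and a H\"older continuous background.

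\section{Confinement properties}

We use a variant of the energy of the limit model in \cite{Bos}, corrected by a term of order $\eps$.

\begin{proof}[Proof (of Theorem \ref{ThConf})]
We compute with the regularized kernel of Section \ref{Unif}. The resulting bound is uniform in $\eta$ and passes to the limit. Set
\[
\cE=\frac12\int\big(|q|^2+\ave k|\bar x|^2\big)g^\eps\dd z+U,\qquad V=\int\bar x\cdot q\;g^\eps\dd z.
\]
For the field \eqref{Hom}, $a(t,x)-a(t,x')$ is orthogonal to $x-x'$, so the integral \eqref{Sym} vanishes. By \eqref{bHom} we obtain
\[
\dot\cE=-\big(k(t/\eps)-\ave k\big)V,\qquad\dot V=\int\big(|\bar q|^2-k(t/\eps)|\bar x|^2+\bar x\cdot E_\rho\big)g^\eps\dd z.
\]
Symmetrizing as in \eqref{Sym} shows that $0\leq\int\bar x\cdot E_\rho\,\rho\dd x\leq U$. Since $\ave k>0$, it follows that $|V|+|\dot V|\leq C\cE$, with $C$ depending only on $\theta$. Choose $\eps_1$ such that $\eps|k_1(t/\eps)V|\leq\cE/3$ for $\eps\leq\eps_1$. Then
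\[
\frac{\mathrm d}{\mathrm dt}\big\{\cE+\eps k_1(t/\eps)V\big\}=\eps k_1(t/\eps)\dot V\leq C_1\eps\big\{\cE+\eps k_1(t/\eps)V\big\},
\]
and so $\cE(t)\leq2\cE(0)e^{C_1\eps t}$. Finally, $\cE(0)$ is bounded independently of $\eps$ and $\eta$, and $|p|\leq|q|+C|\bar x|$.
\end{proof}

\end{document}
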